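# Wigner Ensembles for bands of proportional width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetric random band matrices whose bandwidth is a fixed fraction $\beta<1$ of their size have a limiting eigenvalue distribution which is not the semicircle law. We determine this distribution for every $\beta$. Its Cauchy transform, its density and the end point of its support are expressed through a system of $\lfloor 1/\beta\rfloor+1$ explicit equations for two continuant polynomials. For $\beta\ge 1/3$ the system is solved in elementary parametric form. For $\beta\to0$ we give the first correction to the semicircle law in closed form, with an exponentially small remainder.

## 1. Introduction

This paper computes the limiting eigenvalue distribution of random band matrices whose bandwidth is proportional to their size.

Band matrices go back to Wigner (1955), and they are the standard model between mean-field random matrices and random Schrödinger operators. Their global spectral regimes were classified by Bogachev, Molchanov and Pastur (1991). A bandwidth which tends to infinity and is $o(n)$ gives the semicircle law, and so does a periodic band of proportional width. For an ordinary band of width $\beta n$ with $0<\beta<1$, the limit $\mu_\beta$ exists but is not a semicircle law. Molchanov, Pastur and Khorunzhii (1992) characterized it by a nonlinear integral equation. See Shlyakhtenko (1996) for the free probability interpretation and Kirsch and Kriecherbauer (2016) for a survey.

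Later work has left $\mu_\beta$ itself uncomputed. Au (2018) studies joint distributions of such matrices and shows $\mu_\beta$ by histograms. The theory of Ajanki, Erdős and Krüger (2019) gives qualitative properties of the density. Cheliotis and Louvaris (2024) prove that the operator norm converges to the end point of the support. To our knowledge, neither the density nor this end point has been found for any $0<\beta<1$. The only explicit solution we know concerns the single spectral point $z=0$. There the equation is the Sinkhorn scaling problem for the band, and for $\beta\ge1/2$ this scaling appears in Schwartz and Vontobel (2017).

Theorem 3.1 gives the Cauchy transform, the density and the spectral edge for all $\beta$. In general the answer is implicit: the integral equation is replaced by $\lfloor1/\beta\rfloor+1$ explicit scalar equations, with a rule that selects one solution. Corollaries 4.1 and 4.3 solve these equations by elementary functions when $\beta\ge1/3$. Theorem 4.4 treats narrow bands, and Section 5 transfers the results to Wishart matrices.

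These results add the band to the short list of exactly solvable zero patterns. That list includes the triangle (Dykema and Haagerup (2004), Lytova and Pastur (2015), Cheliotis (2018)) and the trapezoid (Nakashima and Graczyk (2020)). In those patterns one line separates the random entries from the zeros, whereas a band has two. The moments of $\mu_\beta$ also count plane trees with real labels between two walls. The analogous problem with integer labels and increments $\pm1$ was solved by Bouttier, Di Francesco and Guitter (2003).

We use the variance profile equation and differentiate it in the space variable. Nakashima and Graczyk (2020, proof of Theorem 4.5) do this for a trapezoid and obtain a system for two unknown functions. For a band one obtains a finite Volterra lattice, whose isospectrality is due to Kac and van Moerbeke (1975) and Moser (1975). The difficulty lies in the boundary conditions: the lattice loses a site during the evolution, and it must return to a shift of its initial state. The new step is to show that these conditions are equivalent to a single divisibility property (Propositions 3.4 and 3.5).

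## 2. Preliminaries

The empirical eigenvalue distribution of a symmetric matrix $W$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $\mu_W=\frac1n\sum_i\delta_{\lambda_i}$. The Cauchy transform of a measure $\mu$ is $\int (z-\lambda)^{-1}\mu(d\lambda)$, and $\mathbb C^+$ is the open upper half plane.

### 2.1. Wigner band matrices

Fix $\beta\in(0,1]$ and put $L=1/\beta$. Let $w_{ij}=w_{ji}$, $i\le j$, be i.i.d. real centered variables with variance $1$ and a finite moment of some order greater than $4$. For $i,j\le n$ set
$$
W_n(i,j)=\begin{cases} w_{ij}/\sqrt{\beta n}&(|i-j|\le\beta n),\\ 0&(\text{otherwise}).\end{cases}
$$
In units of the bandwidth, the index set becomes $[0,L]$ and the variance profile is the kernel of
$$
Sf(x)=\int_{[0,L]\cap[x-1,x+1]}f(y)\,dy .
$$

Define $c_0=1$ and $c_{p+1}=\sum_{i+j=p}c_i\,Sc_j$. Then $c_p(x)$ is a sum over the plane trees with $p$ edges. Each tree contributes the volume of its labellings by points of $[0,L]$ in which the root has label $x$ and adjacent labels differ by at most $1$. Hence $0\le c_p\le 2^p\mathrm{Cat}_p\le 8^p$, where $\mathrm{Cat}_p$ is the Catalan number.

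### 2.2. The variance profile equation

For $z\in\mathbb C$ consider
$$
d(x)=z-SG(x),\qquad G=1/d. \tag{2.1}
$$
A *solution* means a continuous function $d:[0,L]\to\mathbb C\setminus\{0\}$ satisfying (2.1).

We use the following known facts. Parts (a) and (b) go back to the papers of 1991 and 1992 cited above. For the present form see Zhu (2020, §3) and Ajanki, Erdős and Krüger (2019, Theorem 2.1). Part (c) is due to Cheliotis and Louvaris (2024).

**Theorem 2.1.** *(a) Almost surely, $\mu_{W_n}$ converges weakly to a symmetric measure $\mu_\beta$ whose moment of order $2p$ is $\beta\int_0^Lc_p$. In particular $\lambda_\beta:=\max\operatorname{supp}\mu_\beta\le2\sqrt2$.*

*(b) For $z\in\mathbb C^+$, equation (2.1) has exactly one solution $d(\cdot,z)$ with values in $\mathbb C^+$. It is holomorphic in $z$, and the Cauchy transform of $\mu_\beta$ is $C_\beta(z)=\beta\int_0^LG(x,z)\,dx$.*

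*(c) Almost surely, $\|W_n\|\to\lambda_\beta$.*

Call a solution *stable* if the operator $F=|G|S|G|$ has norm at most $1$ on $L^2[0,L]$. The next two lemmas adapt arguments of Ajanki, Erdős and Krüger to our profile.

**Lemma 2.2.** *Let $\operatorname{Im}z\ge0$.*

*(a) Every solution with values in $\mathbb C^+$ is stable.*

*(b) There is at most one stable solution with $\operatorname{Im}d\ge0$.*

*(c) The function $d(x,z)$ extends continuously to $[0,L]\times\{\operatorname{Im}z\ge0\}$. The extension is a stable solution, and $|d-z|\le2$. Consequently $\mu_\beta$ has the continuous density $\rho_\beta=-\pi^{-1}\operatorname{Im}C_\beta$.*

*Proof.* (a) By (2.1),
$$
\operatorname{Im}d=\operatorname{Im}z+S(|G|^2\operatorname{Im}d). \tag{2.2}
$$
So the positive function $f=|G|\operatorname{Im}d$ satisfies $Ff\le f$, and the Schur test applies.

(b) Suppose that two such solutions have $\Delta=G-\tilde G\not\equiv0$. We have $\Delta=G\tilde G\,S\Delta$. Put $w=|G\tilde G|^{1/2}$ and $f=|\Delta|/w$, so that $f=w|S\Delta|\le wS(wf)$. Since
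$$
2w(x)w(y)\le|G(x)G(y)|+|\tilde G(x)\tilde G(y)|,
$$
we obtain
$$
\|f\|^2\le\langle f,wS(wf)\rangle\le\tfrac12\langle f,Ff\rangle+\tfrac12\langle f,\tilde Ff\rangle\le\|f\|^2 .
$$
Equality in the last step gives $Ff=f$, so $f>0$ everywhere. Equality in the second step then gives $|G|=|\tilde G|$. Equality in the first gives $|S\Delta|=S|\Delta|$, so $G\tilde G=\Delta/S\Delta>0$. Thus $\tilde G=\overline G$. Both functions have nonpositive imaginary part, so they are real and equal, a contradiction.

(c) Let $z\in\mathbb C^+$. Testing $F$ on $|G|\mathbf 1_J$, for an interval $J$ of length at most $1$, gives $\int_J|G|^2\le1$. By Cauchy–Schwarz, $|d-z|\le2$ and $|d(x)-d(y)|\le2|x-y|^{1/2}$ for $|x-y|\le1$. Hence
$$
\int_0^{1/2}\bigl(|d(x)|+2\sqrt y\bigr)^{-2}dy\le1 ,
$$
which bounds $|d(x)|$ below by a positive absolute constant. The functions $d(\cdot,z)$ are therefore precompact in the uniform norm for bounded $z$. As $z\to z_0$, every limit point is a stable solution at $z_0$ with $\operatorname{Im}d\ge0$. It is unique by (b). ∎

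**Lemma 2.3.** *(a) If (2.1) has a positive solution for a real $z$, then $z\ge\lambda_\beta$.*

*(b) For $\lambda\ge\lambda_\beta$ the function $d(\cdot,\lambda)$ is positive.*

*(c) For $|\lambda|<\lambda_\beta$ it takes values in $\mathbb C^+$.*

*Proof.* (a) We have $z=d+SG>0$ and $zG=1+G\,SG$. By induction, every partial sum of $\sum_pc_pz^{-2p-1}$ is at most $G$. So the moment series of $\mu_\beta$ converges at $z$, and $z\ge\lambda_\beta$.

(b) On $[\lambda_\beta,\infty)$ the density vanishes, so $d$ is real. It is continuous, has no zeros, and is positive for $\lambda>2$. Hence it is positive throughout.

(c) By (2.2), $\operatorname{Im}d(\cdot,\lambda)$ is either positive everywhere or identically zero. In the second case either $d$ is a positive solution at $\lambda$, or $-d$ is one at $-\lambda$. Then $|\lambda|\ge\lambda_\beta$ by (a). ∎

### 2.3. Continuants and the Volterra lattice

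The *continuant* $[a_i,\dots,a_j]$ is the determinant of the tridiagonal matrix with diagonal $ta_i,\dots,ta_j$ and both neighbouring diagonals equal to $1$. It is an even or odd polynomial in $t$. By convention it equals $1$ if $j=i-1$ and $0$ if $j=i-2$. For $j\ge i$,
$$
\begin{aligned}
[a_i,\dots,a_j]&=ta_i[a_{i+1},\dots,a_j]-[a_{i+2},\dots,a_j]\\
&=ta_j[a_i,\dots,a_{j-1}]-[a_i,\dots,a_{j-2}],
\end{aligned}\tag{2.3}
$$
and by induction
$$
[a_i,\dots,a_{j-1}][a_{i+1},\dots,a_j]-[a_i,\dots,a_j][a_{i+1},\dots,a_{j-1}]=1. \tag{2.4}
$$
Nonzero entries $a_i,\dots,a_j$ are recovered from the pair $[a_i,\dots,a_j]$, $[a_{i+1},\dots,a_j]$ by Euclid's algorithm.

The *lattice of length $N$* is the following system for nonvanishing functions of $s$:
$$
a_j'=\frac1{a_{j-1}}-\frac1{a_{j+1}}\quad(0\le j\le N-1),\qquad \frac1{a_{-1}}=\frac1{a_N}=0. \tag{2.5}
$$

**Lemma 2.4.** *(a) If $a_l'=1/a_{l-1}-1/a_{l+1}$ for $i\le l\le j$, then*
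$$
\partial_s[a_i,\dots,a_j]=\frac t{a_{i-1}}[a_{i+1},\dots,a_j]-\frac t{a_{j+1}}[a_i,\dots,a_{j-1}].
$$

*(b) Along (2.5), the polynomial $P=[a_0,\dots,a_{N-1}]$ is constant, and $B=[a_1,\dots,a_{N-1}]$ satisfies*
$$
\partial_s\bigl(e^{-st^2}B\bigr)=-t\,e^{-st^2}P/a_0 .
$$

*(c) Let $\varepsilon\in\{1,\mathrm i\}$. If all initial values lie in $\varepsilon\mathbb R_{>0}$, the solution of (2.5) exists for all $s$ and stays in $\varepsilon\mathbb R_{>0}$.*

*Proof.* (a) Put $U_l=[a_i,\dots,a_{l-1}]$ and $V_l=[a_{l+1},\dots,a_j]$. The derivative equals
$$
t\sum_{l=i}^j\Bigl(\frac1{a_{l-1}}-\frac1{a_{l+1}}\Bigr)U_lV_l .
$$
For $i\le l\le j$, the coefficient of $t/a_l$ is, by (2.3),
$$
U_{l+1}V_{l+1}-U_{l-1}V_{l-1}=ta_l(U_lV_{l+1}-U_{l-1}V_l).
$$
These contributions telescope to zero. Only the two boundary terms remain.

(b) Part (a) gives $\partial_sP=0$ and $\partial_sB=(t/a_0)[a_2,\dots,a_{N-1}]=t^2B-tP/a_0$. The case $N=1$ is immediate.

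(c) Write $a_j=\varepsilon e_j$ and $u_j=1/(e_je_{j+1})$, with $u_{-1}=u_{N-1}=0$. Then
$$
(\log e_j)'=\varepsilon^2(u_{j-1}-u_j),\qquad u_j'=\varepsilon^2u_j(u_{j+1}-u_{j-1}).
$$
The second system is the Volterra lattice, and it conserves $\sum u_j$. So each $\log e_j$ has bounded derivative. ∎

## 3. Wigner Ensembles of Band Matrices

In this section we determine $\mu_\beta$ for every $\beta$. Write
$$
L=K+r,\qquad K\ge1\text{ an integer},\quad 0\le r\le1 .
$$
When there are two such decompositions, either may be used. To a vector $\mathbf d=(d_0,\dots,d_K)$ of nonzero complex numbers we associate
$$
X=[d_0,\dots,d_K],\qquad Y=[d_1,\dots,d_K],\qquad
\Phi(t)=\frac{Y(t)^2+e^{-t^2}X(t)^2-e^{-rt^2}}{t\,X(t)\,Y(t)} .
$$
Our system of equations for $\mathbf d$ is
$$
\Phi\text{ is an entire function},\qquad\Phi(0)=z. \tag{3.1}
$$

The *trajectory* of $\mathbf d$ is defined in two stages. First run the lattice of length $K+1$ for $0\le s\le r$, starting from $\mathbf d$. Then delete the last coordinate and run the lattice of length $K$ for $r\le s\le1$. We call $\mathbf d$ *admissible* if its trajectory exists up to $s=1$ and all its coordinates stay in $\mathbb C^+$.

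**Theorem 3.1.** *Let $\beta\in(0,1]$.*

*(i) For $\operatorname{Im}z\ge0$, the vector $d_j=d(j,z)$, $0\le j\le K$, solves (3.1), and*
$$
C_\beta(z)=\beta\Bigl(\bigl(\lfloor K/2\rfloor+1\bigr)z-\sum_{0\le j\le K/2}d_{K-2j}\Bigr). \tag{3.2}
$$

*(ii) If $z\in\mathbb C^+$ or $-\lambda_\beta<z<\lambda_\beta$, this vector is the unique admissible solution of (3.1). For other real $z$ there is no admissible solution. The support of $\mu_\beta$ is $[-\lambda_\beta,\lambda_\beta]$, and for real $z$ in its interior*
$$
\rho_\beta(z)=\frac\beta\pi\sum_{0\le j\le K/2}\operatorname{Im}d_{K-2j}.
$$

*(iii) If $z=\mathrm iy$ with $y\ge0$, this vector is the unique solution of (3.1) with all $d_j\in\mathrm i\mathbb R_{>0}$.*

*(iv) The spectral edge, and hence the limit of $\|W_n\|$, is*
$$
\lambda_\beta=\min\bigl\{\Phi(0);\ d_0,\dots,d_K>0,\ \Phi\text{ entire}\bigr\}.
$$

**Remark 3.2.** Write $f\equiv g\pmod X$ when $(f-g)/X$ is entire. The polynomials $X$ and $Y$ are coprime by (2.4), and $t\Phi$ is odd. Hence $\Phi$ is entire if and only if
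$$
Y^2\equiv e^{-rt^2}\pmod X,\qquad X^2\equiv e^{(1-r)t^2}\pmod Y. \tag{3.3}
$$
For simple zeros, this says that $Y^2=e^{-rt^2}$ at the zeros of $X$ and $X^2=e^{(1-r)t^2}$ at the zeros of $Y$. The condition at $t=0$ is automatic, and the other zeros of $XY$ form $K$ opposite pairs. Thus (3.1) consists of $K+1$ equations for $K+1$ unknowns.

**Remark 3.3.** The trajectory of a solution of (3.1) requires no integration. The proof below shows that its coordinates are the quotients in Euclid's algorithm applied to the following pairs:

- for $s\le r$, the polynomial $X$ and the remainder of $e^{st^2}Y$ modulo $X$;
- for $s\ge r$, the polynomial $Y$ and the remainder of $-e^{(s-1)t^2}X$ modulo $Y$.

This also gives $d(x,z)$ for every $x$. By (iii) and analytic continuation, $\mu_\beta$ is determined even without reference to trajectories.

*Proof of Theorem 3.1.* We show that solutions of (2.1) correspond to those solutions of (3.1) whose trajectory exists. Extend $G$ by zero outside $[0,L]$. A continuous function $d$ without zeros solves (2.1) for some $z$ if and only if
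$$
d'(x)=G(x-1)-G(x+1) \tag{3.4}
$$
away from finitely many points. Put $a_j(s)=d(s+j)$. Then (3.4) is the lattice of length $K+1$ for $0<s<r$, and the lattice of length $K$ for $r<s<1$. For either lattice we use the notation
$$
B_s=[a_1(s),\dots,a_K(s)]\quad(s\le r),\qquad \tilde B_s=[a_1(s),\dots,a_{K-1}(s)]\quad(s\ge r).
$$

**Proposition 3.4.** *If $d$ solves (2.1), then for $d_j=d(j)$,*
$$
\Phi(t)=d(0)e^{-t^2}+\int_0^1e^{-st^2}G(s)\,ds .
$$
*In particular $\mathbf d$ solves (3.1).*

*Proof of the proposition.* The conserved polynomial of the first stage is $X$, as one sees at $s=0$. That of the second stage is $Y$, as one sees at $s=1$. Moreover $B_0=Y$, and $\tilde B_1=td(0)Y-X$ by (2.3). Integrating Lemma 2.4(b) over the two stages gives
$$
\begin{aligned}
e^{-rt^2}B_r&=Y-tX\int_0^re^{-st^2}G(s)\,ds,\\
e^{-rt^2}\tilde B_r&=e^{-t^2}\bigl(td(0)Y-X\bigr)+tY\int_r^1e^{-st^2}G(s)\,ds .
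\end{aligned}
$$
Identity (2.4) for $a_0(r),\dots,a_K(r)$ reads $YB_r-X\tilde B_r=1$. Multiplying it by $e^{-rt^2}$ and substituting, we get
$$
e^{-rt^2}=Y^2+e^{-t^2}X^2-tXY\Bigl(d(0)e^{-t^2}+\int_0^1e^{-st^2}G(s)\,ds\Bigr).
$$
This is the stated formula. At $t=0$ it gives $\Phi(0)=d(0)+SG(0)=z$. ∎

**Proposition 3.5.** *Suppose that $\mathbf d$ solves (3.1) and that its trajectory $a_j(s)$ exists up to $s=1$. Then $d(s+j):=a_j(s)$ defines a solution of (2.1) with the same $z$.*

*Proof of the proposition.* The main point is that the trajectory ends at $(d_1,\dots,d_K)$.

Let $\tilde Y=[a_0(r),\dots,a_{K-1}(r)]$. Lemma 2.4(b) and (2.4) give
$$
B_r\equiv e^{rt^2}Y\pmod X,\qquad \tilde YB_r-X\tilde B_r=1 .
$$
Together with (3.3), this yields $\tilde YY\equiv e^{-rt^2}\equiv Y^2\pmod X$. Since $X$ and $Y$ are coprime, $\tilde Y\equiv Y\pmod X$. Both polynomials have degree less than $\deg X$, so $\tilde Y=Y$.

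Hence $Y$ is the conserved polynomial of the second stage. Modulo $Y$ we have
$$
-X\tilde B_r\equiv1,\qquad \tilde B_1\equiv e^{(1-r)t^2}\tilde B_r .
$$
By (3.3), $-X\tilde B_1\equiv e^{(1-r)t^2}\equiv X^2$. Therefore $\tilde B_1\equiv-X\equiv[d_2,\dots,d_K]\pmod Y$, and comparison of degrees gives $\tilde B_1=[d_2,\dots,d_K]$. Euclid's algorithm for the pair $(Y,\tilde B_1)$ now gives $a_j(1)=d_{j+1}$ for $0\le j<K$.

The pieces thus join to a continuous function $d$ on $[0,L]$ which satisfies (3.4). So $d$ solves (2.1) for some $\tilde z$, and Proposition 3.4 gives $\tilde z=\Phi(0)=z$. ∎

We can now prove the four assertions.

(i) The first claim is Proposition 3.4. The intervals of length $2$ centered at $K,K-2,K-4,\dots\ge0$ have disjoint interiors and cover $[0,L]$. Summing (2.1) over these centers gives (3.2).

(ii) For the stated $z$, the function $d(\cdot,z)$ takes values in $\mathbb C^+$, by Theorem 2.1(b) and Lemma 2.3(c). So $(d(j,z))_j$ is admissible.

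Conversely, an admissible solution gives a $\mathbb C^+$-valued solution of (2.1), by Proposition 3.5. By Lemma 2.2 this solution equals $d(\cdot,z)$. This proves uniqueness. It also excludes real $z$ with $|z|\ge\lambda_\beta$, where the density vanishes and $d(\cdot,z)$ is real. The density formula follows from (3.2), and it is positive on $(-\lambda_\beta,\lambda_\beta)$.

(iii) For $z=\mathrm iy$, the function $-\overline{d(\cdot,z)}$ is also a $\mathbb C^+$-valued solution. Hence $d(\cdot,z)$ is purely imaginary. Every vector with coordinates in $\mathrm i\mathbb R_{>0}$ is admissible by Lemma 2.4(c), so (ii) applies.

(iv) Let $\mathbf d$ be positive with $\Phi$ entire. By Lemma 2.4(c) and Proposition 3.5, equation (2.1) has a positive solution at $z=\Phi(0)$. So $\Phi(0)\ge\lambda_\beta$ by Lemma 2.3(a). Equality holds for $d_j=d(j,\lambda_\beta)$, by Lemma 2.3(b). ∎

## 4. Wide and Narrow Bands

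We now make Theorem 3.1 fully explicit for $\beta\ge1/3$, and then study the limit $\beta\to0$.

### 4.1. Bands with $\beta\ge1/3$

**Corollary 4.1.** *Let $\frac12\le\beta\le1$ and $r=1/\beta-1$. Set*
$$
Z(v)=\frac{2e^{rv^2/2}-e^{-rv^2/2}}{v}+(1-r)\,v\,e^{rv^2/2},
$$
$$
\Omega=\bigl\{v=|v|e^{-\mathrm i\varphi}\ne0;\ 0<\varphi<\pi,\ r\,|\operatorname{Im}v^2|<2\min(\varphi,\pi-\varphi)\bigr\}.
$$
*Then $\lambda_\beta=\min_{v>0}Z(v)$. For each $z\in\mathbb C^+\cup(-\lambda_\beta,\lambda_\beta)$ there is a unique $v\in\Omega$ with $Z(v)=z$, and*
$$
C_\beta(z)=\beta\Bigl(z-\frac{e^{-rv^2/2}}v\Bigr).
$$
*Whenever $v\in\Omega$ and $Z(v)$ is real,*
$$
\rho_\beta\bigl(Z(v)\bigr)=\frac\beta\pi\operatorname{Im}\frac{e^{-rv^2/2}}v .
$$

*Proof.* Take $K=1$, so that $X=t^2d_0d_1-1$ and $Y=td_1$. With $u=1/(d_0d_1)$, condition (3.3) is $ud_1^2=e^{-ru}$. Its solutions are parametrized bijectively by $v=e^{-ru/2}/d_1\ne0$:
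$$
u=v^2,\qquad d_0=e^{rv^2/2}/v,\qquad d_1=e^{-rv^2/2}/v .
$$
They are positive exactly when $v>0$. Expansion at $t=0$ gives
$$
\Phi(0)=2d_0-d_1+(1-r)/d_1=Z(v).
$$
The trajectory is $(d_0e^{-sv^2},d_1e^{sv^2})$ for $s\le r$, and it is constant afterwards. So admissibility means that $e^{\sigma v^2}/v\in\mathbb C^+$ for all $|\sigma|\le r/2$. This is the condition $v\in\Omega$. Now apply Theorem 3.1. ∎

**Remark 4.2.** For $\beta=1$ we have $Z(v)=v+1/v$ and $C_1=v$, which is the semicircle law. For $\beta=\frac12$ we obtain
$$
\rho_{1/2}(0)=\frac1{\pi\sqrt{2\log2}},\qquad\lambda_{1/2}=\frac{2e^w-1}{\sqrt{we^w}}\approx2.5262,
$$
where $w\approx0.5534$ is the positive root of $w(2e^w+1)=2e^w-1$. Expansion at $v=0$ gives the second and fourth moments $3/2$ and $14/3$. These agree with direct integration of $c_1$ and $c_2$.

**Corollary 4.3.** *Let $\frac13\le\beta<\frac12$ and $r=1/\beta-2$. For $\omega>0$ set*
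$$
u=\frac{2\omega}{r(1+e^{-\omega})},\qquad D=\frac{(1+e^\omega)\,e^{(1-r)u/2}}{\sqrt u},\qquad Z(\omega)=D+\frac{r-2/u}D .
$$
*Then $\lambda_\beta=\min_{\omega>0}Z(\omega)$. For all small $\omega>0$,*
$$
C_\beta\bigl(Z(\omega)\bigr)=\beta\bigl(2Z(\omega)-D\bigr),
$$
*and this determines $C_\beta$ by analytic continuation.*

*Proof.* Take $K=2$ and $\mathbf d$ positive. Put $u=1/(d_1d_2)$ and $q=d_2/d_0$. Then $Y=t^2/u-1$ and $X=td_0(Y-q)$, so (3.3) becomes
$$
q^2=e^{-ru(1+q)},\qquad ud_2^2=e^{(1-r)u}.
$$
Writing $q=e^{-\omega}$ gives $\omega>0$, the stated $u$, and $d_0+d_2=D$. Expansion at $t=0$ gives $\Phi(0)=Z(\omega)$. The formula for $\lambda_\beta$ is now Theorem 3.1(iv).

For real $z\ge\lambda_\beta$, the vector $(d(j,z))_j$ is positive. Its parameter $\omega$ is continuous in $z$ and tends to $0$ as $z\to\infty$, because $|d-z|\le2$. So every small $\omega>0$ occurs, and (3.2) applies. ∎

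### 4.2. The boundary function $h$

For $|\tau|<\frac12$ define
$$
h(\tau)=-\frac1{2\pi}\int_0^\pi\log\frac{\sin(\theta-\tau\sin2\theta)}{\sin\theta}\;\frac{d\theta}{\cos^2\theta}
=\tau+\tau^2+\tfrac23\tau^3+\tfrac56\tau^4+\cdots .
$$
The quotient has no zeros for real $\theta$. Indeed, $\theta-m\pi=\tau\sin2\theta$ forces $\theta=m\pi$, and there the quotient equals $1-2\tau$. We take the logarithm which vanishes at $\tau=0$. It is symmetric about $\theta=\pi/2$ and vanishes at that point. So the integrand is continuous, and $h$ is holomorphic.

Let $g=g(z)$ be the Cauchy transform of the semicircle law on $[-2\sqrt2,2\sqrt2]$. Off this interval it satisfies $z=1/g+2g$ and $|g|^2<\frac12$.

### 4.3. Correction to the semicircle law

**Theorem 4.4.** *For $z\notin[-2\sqrt2,2\sqrt2]$,*
$$
C_\beta(z)=g-\beta\,\frac{h(g^2)-g^2}g+R_\beta(z),
$$
*where the remainder has the following properties.*

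*(i) In the expansion of $R_\beta$ at infinity, the coefficient of $z^{-2p-1}$ vanishes for $p\le1/\beta$. Thus the first two terms give all moments of order at most $2/\beta$ exactly.*

*(ii) On each compact subset of $\mathbb C\setminus[-2\sqrt2,2\sqrt2]$ we have $|R_\beta|\le Ae^{-c/\beta}$, with $A,c>0$ independent of $\beta$.*

*Proof.* For a plane tree with $p$ edges and increments in $[-1,1]^p$, let $\varrho\le p$ be the difference between its largest and smallest labels. Let $b_p=\sum\int\varrho$, where the sum is over trees and the integral over increments. Integrating over the root label gives
$$
\beta\int_0^Lc_p=\beta\sum\int(L-\varrho)_+=2^p\mathrm{Cat}_p-\beta b_p+\beta\sum\int(\varrho-L)_+ .
$$
The last term vanishes for $p\le L$ and is at most $\beta p8^p$. It therefore suffices to prove
$$
\sum_pb_pz^{-2p-1}=\frac{h(g^2)-g^2}g. \tag{4.1}
$$
Indeed, (4.1) gives (i) and the bound $R_\beta=O(2^{-L})$ for $|z|\ge4$. Off the interval, $R_\beta$ is holomorphic and locally bounded, uniformly in $\beta$. The two-constants theorem then gives (ii).

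We prove (4.1) as an identity of formal series. We use the Jost function of a half-line Jacobi matrix and a sum rule of the kind introduced by Case (1974).

*The half-line.* In the rest of the proof, $G=\sum c_pz^{-2p-1}$ and $d=1/G$ are defined with $[0,\infty)$ in place of $[0,L]$. They satisfy (2.1) and (3.4) as formal series. The largest label and the negative of the smallest label have the same distribution. Hence the left side of (4.1) is $2I$, where
$$
I=\int_0^\infty\bigl(g-G(x)\bigr)\,dx .
$$
Put $\tau=g^2$ and $\delta(x)=g\,d(x)$. Since $c_p(x)=2^p\mathrm{Cat}_p$ for $p\le x$, the function $\delta$ is a power series in $\tau$ with
$$
\delta(x)=1+O(\tau^{j+1})\qquad(x\ge j).
$$
Summing (2.1) over $x=0,2,4,\dots$ and using $z=1/g+2g$, we find
$$
\sum_{j\text{ even}}\bigl(\delta(j)-1\bigr)=\tau+gI. \tag{4.2}
$$

*The Jost function.* Substitute $t=g(\zeta+\zeta^{-1})$. For $0\le s\le1$ set
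$$
P_j(s)=[d(s),\dots,d(s+j-1)],\qquad f_j(s,\zeta)=\zeta^j\bigl(P_j-\zeta P_{j-1}\bigr).
$$
By (2.3), $\zeta^jP_j$ is a series in $\tau$ whose coefficients are polynomials in $\zeta^2$, and
$$
f_{j+1}-f_j=(1+\zeta^2)\bigl(\delta(s+j)-1\bigr)\zeta^jP_j .
$$
Each coefficient of $f_j$ therefore stabilizes as $j\to\infty$. The limit is
$$
f(s,\zeta)=1+(1+\zeta^2)\sum_{j\ge0}\bigl(\delta(s+j)-1\bigr)\zeta^jP_j(s). \tag{4.3}
$$
Lemma 2.4(a) gives $\partial_sP_j=-tG(s+j)P_{j-1}$. Since $G(s+j)\to g$, it follows that $\partial_sf=-tg\zeta f=-\tau(1+\zeta^2)f$. Hence
$$
f(1,\zeta)=e^{-\tau(1+\zeta^2)}f(0,\zeta). \tag{4.4}
$$

Identity (2.4) says that $P_{j-1}(0)P_{j-1}(1)-P_j(0)P_{j-2}(1)=1$. Expanding the definition of $f_j$, we obtain
$$
\zeta^{-1}f_j(0,\zeta)f_{j-1}(1,\zeta^{-1})-\zeta f_j(0,\zeta^{-1})f_{j-1}(1,\zeta)=\zeta^{-1}-\zeta .
$$
Let $j\to\infty$, insert (4.4), and put $\zeta=e^{\mathrm i\theta}$. For $\ell(\zeta)=\log f(0,\zeta)$ the result is
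$$
\ell(e^{\mathrm i\theta})+\ell(e^{-\mathrm i\theta})=2\tau\cos^2\theta-\log\frac{\sin(\theta-\tau\sin2\theta)}{\sin\theta}. \tag{4.5}
$$

*The sum rule.* By (4.3), each coefficient of $\ell$ is a polynomial in $\zeta^2$ which vanishes at $\zeta=\mathrm i$. Every such polynomial $Q$ satisfies
$$
\int_0^\pi\frac{Q(e^{\mathrm i\theta})+Q(e^{-\mathrm i\theta})}{\cos^2\theta}\,d\theta=-2\pi\,\mathrm i\,Q'(\mathrm i).
$$
It is enough to check this for $Q=\zeta^{2m}-(-1)^m$, where it is Fejér's formula $\int_0^\pi(\sin m\varphi/\sin\varphi)^2d\varphi=m\pi$. Applying it to (4.5) gives
$$
-\mathrm i\,\ell'(\mathrm i)=\tau+h(\tau).
$$

On the other hand, $\zeta=\mathrm i$ corresponds to $t=0$. There $\zeta^jP_j$ equals $1$ for even $j$ and $0$ for odd $j$. So (4.3) and (4.2) give
$$
-\mathrm i\,\ell'(\mathrm i)=2\sum_{j\text{ even}}\bigl(\delta(j)-1\bigr)=2\tau+2gI .
$$
Hence $2gI=h(\tau)-\tau$, which is (4.1). ∎

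**Remark 4.5.** Formula (4.1) gives $b_1=1$, $b_2=20/3$ and $b_3=87/2$. In general, $b_p/(2^p\mathrm{Cat}_p)$ is the mean range of a walk with uniform increments on $[-1,1]$, indexed by a uniform plane tree with $p$ edges.

Also $f(s,0)=\prod_j\delta(s+j)$, so (4.4) gives $\delta(0)=e^\tau$. Thus the solution at the end of a half-infinite band is $G(0,z)=ge^{-g^2}$.

## 5. Wishart Ensembles of Band Matrices

Let $\xi_n$ be defined like $W_n$, but without the symmetry constraint. The moments of the limiting eigenvalue distribution $\nu_\beta$ of $\xi_n{}^{t}\xi_n$ are sums over plane trees whose vertices are alternately rows and columns (Zhu (2020, §8); see also Lytova and Pastur (2015)). The band is symmetric, so these are the sums $\beta\int_0^Lc_p$ of Theorem 2.1. Hence $\nu_\beta$ is the image of $\mu_\beta$ under $\lambda\mapsto\lambda^2$.

Its support is $[0,\lambda_\beta^2]$, its density is $\rho_\beta(\sqrt x)/\sqrt x$, and its Cauchy transform at $z^2$ is $C_\beta(z)/z$. The results of Sections 3 and 4 therefore also determine the singular value distribution of non-symmetric band matrices of proportional width.
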